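\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\subjclass[2020]{42B25 (primary), 42B20, 42C10 (secondary)}
\keywords{Lusin's area integral, aperture, dimension-free estimate, weak type $(1,1)$, Dunkl harmonic oscillator, Laguerre expansions, obstacle problem}

\title[The critical aperture of Lusin's area integrals]{On the critical aperture of Lusin's area integrals in the Euclidean, Dunkl and Laguerre settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

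\begin{abstract}
We prove that the classical Lusin area integral on $\R^d$ is of weak type $(1,1)$ with a constant independent of $d$ if and only if the aperture of the cone is at most one. For larger apertures we find the exact exponential rate of growth of the constant. For apertures below one we also bound Poisson area integrals of the Dunkl harmonic oscillator on invariant functions, uniformly in the dimension, the root system and the multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Szarek \cite{Sz} proved $L^p$ and weak type $(1,1)$ bounds for $g$-functions and heat area integrals of the Dunkl harmonic oscillator with the group $\mathbb{Z}_2^d$. He observed that the aperture of the cone plays no role in these results, and he left aside the area integrals based on the Poisson semigroup. His constants come from Calder\'on--Zygmund theory, so they depend on the dimension and on the multiplicity. Here we ask when this dependence can be removed for Poisson area integrals. The aperture then becomes decisive, and the answer is new already for the Euclidean Laplacian.

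The search for dimension-free bounds goes back to Stein \cite{S3}. At the endpoint $p=1$ the main progress is recent. Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type $(1,1)$ bound for the Riesz transforms by means of an obstacle problem, and Mukherjee \cite{M} carried their method over to the Dunkl setting. The result closest to ours is due to B.~Li, Ji Li and Jinxia Li \cite{LLL}. They bounded the Poisson $g$-function with an absolute constant on every complete manifold, improving an $O(d^3)$ Euclidean bound of Lai quoted there. For cones no such geometry-free statement holds, see Chen, Li and Yan \cite{CLY}. The dependence on the aperture in a fixed dimension is well understood, see \cite{Le}. We know of no earlier dimension-free endpoint bound for an area integral.

Let $P_t$ be the Poisson semigroup on $\R^d$ and $B$ the unit ball. Lusin's area integral of aperture $a>0$ is
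\[
S_af(x)=\bigg(\frac{1}{a^d|B|}\iint_{|y-x|<at}|\nabla_{y,t}P_tf(y)|^2\,t^{1-d}\,dy\,dt\bigg)^{1/2}.
\]
With this normalization $\|S_af\|_2=2^{-1/2}\|f\|_2$ for all $a$ and $d$, and the limit $a\to0$ is the $g$-function. Our main result, Theorem \ref{main}, says that the standard cone $|y-x|<t$ is exactly critical. For $a\le1$ the weak type $(1,1)$ norm of $S_a$ is bounded by an absolute constant. For $a>1$ it equals $\big((1+a^2)/2a\big)^{d/2}$ up to a power of $d$. As a consequence, the normalized $g_\lambda^*$-function has a dimension-free weak type $(1,1)$ bound in the whole classical range $\lambda>2$. Theorem \ref{Dunkl} treats apertures $a<1$ in the Hermite, Laguerre and invariant Dunkl settings.

The argument of \cite{LLL} needs a pointwise bound for $P_tf$ on the region of integration. On cones such a bound costs a factor exponential in $d$, whatever the aperture (Remark \ref{nt}). We use instead an identity for the quadratic means of the Poisson kernel over spheres. For $a<1$ it gives a dimension-free Harnack inequality, which we combine with the decomposition of \cite{OSS} and with a convexity argument in the spirit of \cite{S2,LLL}. At $a=1$ this inequality fails and one loses a power of $d$. We recover the loss by two different lower bounds for gradients, one at moderate frequencies and one at high frequencies.

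The paper is organized as follows. Section \ref{pre} states the results and reduces them to estimates for the bad part of a decomposition. That decomposition is constructed in Section \ref{dec}. Section \ref{ker} contains the kernel and energy estimates.

The letters $c$ and $C$ denote positive absolute constants, unless a subscript shows otherwise, and $X\lesssim Y$ means $X\le CY$. We write $\|T\|_{1,\infty}$ for the weak type $(1,1)$ norm of $T$. The Poisson kernel is $P_t(z)=c_dt\,q_t(z)^{-(d+1)/2}$, where
\[
q_t(z)=t^2+|z|^2,\qquad c_d|B|\simeq d^{-1/2}.
\]

\section{Preliminaries and statement of results}\label{pre}

We work in two settings. Each comes with a Laplacian $\Delta$, its heat semigroup $H_\tau=e^{\tau\Delta}$, and averages $A_t$ over the cross sections of a cone.

\emph{Setting} (E). The space is $\R^d$ with Lebesgue measure and the usual Laplacian. Given a rotation invariant positive measure $\nu$ of mass at most one, put
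\[
A_t\varphi(x)=\int\varphi(x+th)\,d\nu(h).
\]
We say that the aperture is at most $a$ if $\nu$ is carried by $\{|h|\le a\}$.

\emph{Setting} (D). Let $R$ be a root system in $\R^d$ with reflection group $G$ and multiplicity $k\ge0$; see \cite{R2} for background. The measure has density $w(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}$, and $N=d+\sum_{\alpha\in R}k(\alpha)$. All functions are $G$-invariant, and $\Delta$ is the Dunkl Laplacian, which acts on them as $w^{-1}\operatorname{div}(w\nabla)$. By R\"osler's theorem \cite{R1}, the symmetric Markov semigroup $H_\tau$ has the kernel
\begin{equation}\label{hk}
C_k\,\tau^{-N/2}\int\exp\Big(-\frac{|x-\eta|^2+|z|^2-|\eta|^2}{4\tau}\Big)\,d\pi_z(\eta),
\end{equation}
where $\pi_z$ is a probability measure on $\{|\eta|\le|z|\}$. The averages of aperture $a$ are
\[
A_t=H_{a^2t^2/2N}.
\]
For $k\equiv0$ this is the Gaussian average with mean square displacement $(at)^2$.

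In both settings $dx$, $|X|$ and $\|\cdot\|_p$ refer to the underlying measure. The operator $A_t$ is positive, does not increase integrals, commutes with $\Delta$, and satisfies $|\nabla A_t\varphi|\le A_t|\nabla\varphi|$. In (D) the last property holds because the Dunkl operators commute with $H_\tau$ and act on invariant functions as partial derivatives.

For $\omega\ge0$ put
\[
\LL=-\Delta+\omega^2|x|^2,\qquad \PP_t=e^{-t\sqrt{\LL}},\qquad P_t=e^{-t\sqrt{-\Delta}},\qquad\Gamma(\varphi)=|\nabla\varphi|^2+\omega^2|x|^2|\varphi|^2 .
\]
By Trotter's formula, $0\le e^{-\tau\LL}\le H_\tau$. We study the area integral
\[
\SSS f(x)=\bigg(\int_0^\infty A_t\big(|\partial_t\PP_tf|^2+\Gamma(\PP_tf)\big)(x)\,t\,dt\bigg)^{1/2}.
\]
In (E) with $\omega=0$ we denote it by $S_\nu$. Thus $S_a=S_\nu$ when $\nu$ is the uniform probability measure on $aB$. In (D) with $G=\mathbb{Z}_2^d$ and $\omega=1$ we get the Laguerre setting of convolution type. There $2\Gamma(\varphi)=\sum_j(|\delta_j\varphi|^2+|\delta_j^*\varphi|^2)$ in the notation of \cite{Sz}, so $\SSS$ controls the vertical and all the horizontal area integrals.

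Finally, let $\Theta(a)=1$ for $a\le1$ and $\Theta(a)=\big((1+a^2)/2a\big)^{1/2}>1$ for $a>1$.

\begin{thm}\label{main}
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that for all $d\ge1$ and $0<a\le1$,
\[
\big|\{x\in\R^d:S_af(x)>\lambda\}\big|\le\frac{C}{\lambda}\|f\|_1,\qquad f\in L^1(\R^d),\quad\lambda>0.
\]
The same holds for every $S_\nu$ of aperture at most one.
\item[(b)] If $a>1$, then for all $d\ge1$,
\[
c_a\,d^{-1}\,\Theta(a)^d\le\|S_a\|_{1,\infty}\le C_a\,d^{2}\,\Theta(a)^d.
\]
\end{itemize}
\end{thm}

Let $g_\lambda^*=S_\nu$, where $\nu$ is the probability measure with density proportional to $(1+|h|^2)^{-\lambda d/2}$.

\begin{cor}\label{gstar}
For every $\lambda>2$ we have $\sup_d\|g_\lambda^*\|_{1,\infty}<\infty$.
\end{cor}

\begin{thm}\label{Dunkl}
Assume that $\omega\ge0$ and that the aperture is at most $a<1$. Then, in both settings,
\[
\|\SSS\|_{1,\infty}\le C(1-a)^{-24},
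\]
with $C$ independent of $d$, $\omega$, the root system and the multiplicity.
\end{thm}

The upper bounds will follow from the next two results. For $u\ge0$ define
\[
W_0(x,t)=\frac{P_tu(x)}{t},\qquad W_1(x,t)=-t\partial_tW_0(x,t),\qquad W_*(x)=\lim_{t\to0}W_0(x,t).
\]
Note that these involve $P_t$ and not $\PP_t$. By subordination,
\begin{equation}\label{sub}
W_j(\cdot,t)=\int_0^\infty m_j(t,\tau)H_\tau u\,d\tau,\qquad m_j(t,\tau)=\frac{1}{2\sqrt\pi}\Big(\frac{t^2}{2\tau}\Big)^j\tau^{-3/2}e^{-t^2/4\tau},
\end{equation}
for $j=0,1$. Hence $W_0$ decreases in $t$, and $0\le W_j\le W_*$.

\begin{pro}\label{obst}
We have $\|\SSS\|_{L^2\to L^2}\le1$. Every nonnegative $f\in L^1\cap L^2$ can be written as $f=f_0+b$, where $b=\sqrt{\LL}\,u$, $0\le u\in L^1\cap\operatorname{Dom}\sqrt\LL$, and
\[
\|f_0\|_2^2\le4\|f\|_1,\qquad\|b\|_1\le2\|f\|_1,\qquad\int\min(W_*,1)\,dx\le3\|f\|_1.
\]
\end{pro}

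\begin{thm}\label{bad}
Let $f,u,b$ be as in Proposition \ref{obst} and let $E=\{W_*\le1\}$.
\begin{itemize}
\item[(i)] If the aperture is at most $a<1$, then $|\{x\in E:\SSS b>1\}|\lesssim(1-a)^{-24}\|f\|_1$.
\item[(ii)] In \emph{(E)} with $\omega=0$ and aperture at most one, $|\{x\in E:S_\nu b>1\}|\lesssim\|f\|_1$.
\item[(iii)] In \emph{(E)} with $\omega=0$ and any $\nu$, we have $\int_ES_\nu b\,dx\lesssim d^2M(\nu)\|f\|_1$, where
\[
M(\nu)^2=\int(1+|h|)^6\,\Theta(|h|)^{2d-2}\,d\nu(h).
\]
\end{itemize}
\end{thm}

The reduction goes as follows. By homogeneity, splitting, density and Fatou's lemma, it suffices to estimate $|\{\SSS f>2\}|$ for nonnegative $f\in L^1\cap L^2$. Proposition \ref{obst} gives $|\{\SSS f_0>1\}|\le4\|f\|_1$ and $|E^c|\le3\|f\|_1$. So (i) implies Theorem \ref{Dunkl}, (ii) implies Theorem \ref{main}(a), and (iii) implies
\begin{equation}\label{crudeweak}
\|S_\nu\|_{1,\infty}\lesssim1+d^2M(\nu).
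\end{equation}
This contains the upper bound in Theorem \ref{main}(b). The lower bound is proved in Section \ref{large}.

\begin{proof}[Proof of Corollary \ref{gstar}]
In each fixed dimension the result is classical \cite{S1}, so we may assume that $(\lambda-2)d\ge8$. The part of $\nu$ in the unit ball is covered by Theorem \ref{main}(a). For the remaining part $\nu'$ we have
\[
M(\nu')^2=I^{-1}\,2^{-\lambda d/2}\int_1^\infty\Big(\frac{1+r^2}{2}\Big)^{d-1-\lambda d/2}(1+r)^6\,dr\lesssim I^{-1}\,2^{-\lambda d/2},
\]
where $I=\int_0^\infty r^{d-1}(1+r^2)^{-\lambda d/2}\,dr$. The function $r(1+r^2)^{-\lambda/2}$ has negative derivative at $r=1$, so $I\ge c_\lambda e^{c_\lambda d}2^{-\lambda d/2}$. Now apply \eqref{crudeweak} to $\nu'$.
\end{proof}

We close the section with some comments.

\begin{rem}
Interpolation with $L^2$ turns Theorem \ref{main}(a), Corollary \ref{gstar} and Theorem \ref{Dunkl} into dimension-free $L^p$ bounds for $1<p\le2$. For instance, $\|S_af\|_p\lesssim(p-1)^{-1}\|f\|_p$ when $a\le1$.
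\end{rem}

\begin{rem}\label{nt}
The nontangential maximal function has no dimension-free weak type $(1,1)$ bound for any $a>0$. Indeed, take a point mass at the origin, $|x|=1$, $t=a/(1+a^2)$ and $y=(1-at)x$. Then $q_t(y)=(1+a^2)^{-1}$, and by homogeneity the weak type norm is at least $c\,a\,d^{-1/2}(1+a^2)^{(d-1)/2}$.
\end{rem}

\begin{rem}
Theorem \ref{Dunkl} fails for $a>1$ in both settings, see Section \ref{large}. We do not decide the case $a=1$ in \emph{(D)} or for $\omega>0$, and we make no claim for functions that are not $G$-invariant.
\end{rem}

\section{$L^2$-boundedness and the decomposition}\label{dec}

The decomposition is essentially that of \cite{OSS}, see also \cite{M}. We include a short proof by penalization, a standard device for such equations (cf.\ \cite{BS}).

\begin{proof}[Proof of Proposition \ref{obst}]
Put $\mathcal A=\sqrt\LL$. Since $\int\Gamma(\varphi)\,dx=\|\mathcal A\varphi\|_2^2$, the spectral theorem gives
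\[
\|\SSS f\|_2^2\le2\int_0^\infty\|\mathcal A\PP_tf\|_2^2\,t\,dt=\tfrac12\|f\|_2^2.
\]

For $\kappa>0$ the resolvent $(\mathcal A+\kappa)^{-1}$ is positive, with norm at most $1/\kappa$ on $L^1$ and on $L^2$. As $\mathcal A$ is injective, we can fix $\kappa$ so that $\|\kappa(\mathcal A+\kappa)^{-1}f\|_2^2\le\|f\|_1$. For $\eps>0$ the map
\[
v\mapsto(\mathcal A+\kappa+1/\eps)^{-1}\big(f+(v/\eps-1)_+\big)
\]
is a strict contraction of the positive cone of $L^1\cap L^2$. Its fixed point $u_\eps$ satisfies
\[
(\mathcal A+\kappa)u_\eps+\mu_\eps=f,\qquad\mu_\eps=\min(u_\eps/\eps,1),\qquad\kappa\|u_\eps\|_1+\|\mu_\eps\|_1\le\|f\|_1.
\]
The inequality comes from taking $L^1$ norms in the fixed point equation. Write $u_\eps=(u_\eps-\eps)_++\eps\mu_\eps$ and note that $\mu_\eps=1$ wherever the first term is positive. This gives
\[
\kappa\|u_\eps-u_{\eps'}\|_2^2\le-\langle\mu_\eps-\mu_{\eps'},u_\eps-u_{\eps'}\rangle\le(\eps+\eps')\langle\mu_\eps,\mu_{\eps'}\rangle\le(\eps+\eps')\|f\|_1.
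\]
So along a sequence $\eps\to0$ we have $u_\eps\to u$ in $L^2$ and a.e., and $\mu_\eps\to\mu$ weakly in $L^2$. The limits satisfy
\[
f=\mu+\kappa u+\mathcal Au,\qquad0\le\mu\le1,\qquad0\le u\le(\mathcal A+\kappa)^{-1}f,\qquad\kappa\|u\|_1+\|\mu\|_1\le\|f\|_1.
\]
Moreover, $\mu=1$ on $\Omega=\{u>0\}$, whence $|\Omega|\le\|f\|_1$.

Take $f_0=\mu+\kappa u$ and $b=\mathcal Au$. The first two bounds are clear. Since $P_t$ preserves integrals and $P_tu\ge\PP_tu$,
\[
\int_{\Omega^c}P_tu=\int_\Omega(u-P_tu)\le\|u-\PP_tu\|_1=\Big\|\int_0^t\PP_sb\,ds\Big\|_1\le t\|b\|_1.
\]
Thus $\int_{\Omega^c}W_*\le2\|f\|_1$ by monotone convergence, and the third bound follows.
\end{proof}

\section{Kernel and energy estimates}\label{ker}

From now on $f,u,b,E$ are as in Theorem \ref{bad}. Recall that $\PP_tb=-\partial_t\PP_tu$. For a family of functions $V=(V_t)_{t>0}$ and $T>0$ put
\[
[V]_T(x)=\bigg(\int_T^{2T}A_t(|V_t|^2)(x)\,\frac{dt}{t}\bigg)^{1/2}.
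\]
The symbol $\iint_X$ denotes integration over $X\times(0,\infty)$ against $dx\,dT/T$. In (E) with $\omega=0$ we write $y_T=[t\nabla_{x,t}P_tb]_T$. Then $(S_\nu b)^2=\sum_{j\in\mathbb Z}y_{2^jT}^2$ for every $T$, and averaging over $1\le T\le2$ gives
\begin{equation}\label{blocks}
S_\nu b\le2\int_0^\infty y_T\,\frac{dT}{T},\qquad\min\big((S_\nu b)^2,1\big)\le2\int_0^\infty\min(y_T^2,1)\,\frac{dT}{T}.
\end{equation}

We first gather four lemmas. The first one is the source of the critical value $a=1$.

\begin{lem}\label{sphere}
Let $s>0$, $\rho\ge0$, and
\[
D(z)=\big|\,|z|^2+(s+i\rho)^2\big|,\qquad\beta(z)=\frac{2\rho z}{s^2+\rho^2+|z|^2}.
\]
The mean of $\big(q_s(z+h)q_s(z'+h)\big)^{-(d-1)/2}$ over the sphere $|h|=\rho$ equals $\gamma\,\big(D(z)D(z')\big)^{-(d-1)/2}$. Here $\gamma\le1$, with equality if $z=z'$, and
\[
\gamma\lesssim\exp\big(-cd\,|\beta(z)-\beta(z')|^2\big).
\]
\end{lem}

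\begin{proof}
We may assume $d\ge2$. For $h=\rho e$ with $|e|=1$, the number $q_s(z+h)$ is the Lorentz product of the null vector $(1,e)$ and the timelike vector $(s^2+\rho^2+|z|^2,-2\rho z)$, whose length is $D(z)$. The spherical mean of a function on the light cone that is homogeneous of degree $1-d$ is Lorentz invariant. So we may move the two normalized timelike vectors to $(\cosh\frac\varrho2,\pm\sinh\frac\varrho2,0,\dots,0)$. Here $\varrho$ is the hyperbolic distance between $\beta(z)$ and $\beta(z')$ in the Klein model, and therefore $\varrho\ge|\beta(z)-\beta(z')|$. It follows that $\gamma$ is the mean of
\[
\big(1+(1-e_1^2)\sinh^2\tfrac\varrho2\big)^{-(d-1)/2}.
\]
It remains to note that $\{|e_1|>1/2\}$ has normalized measure at most $2e^{-d/8}$, and that $|\beta|<1$.
\end{proof}

\begin{lem}\label{harnack}
Let the aperture be at most $a$ and assume that $a^2t^2+2s'^2\le s^2$. Then
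\[
\big(A_t(W_j(\cdot,s)^2)\big)^{1/2}\lesssim(s/s')^7\,W_j(\cdot,s'),\qquad j=0,1.
\]
\end{lem}

\begin{proof}
In (E), $W_j(\cdot,s)$ is the convolution of $u$ with $c_d((d+1)s^2)^jq_s^{-(d+1)/2-j}$. For $|h|=\rho\le at$ we have $q_s(z+h)\ge q_{s'}(z)/3$ and $D(z)\ge|z|^2+s^2-\rho^2\ge q_{s'}(z)$. Apply the first inequality to the factor $q_s^{-1-j}$, and Lemma \ref{sphere} to the factor $q_s^{-(d-1)/2}$. Minkowski's inequality then gives the claim.

In (D) we use the Li--Yau inequality \cite{LY}, in a way familiar from \cite{BBG}. Each function $h=\tau^{-N/2}\exp(\cdots)$ occurring in \eqref{hk} satisfies
\[
\partial_\tau h+\frac{N}{2\tau}h\ge\frac{|\nabla h|^2}{h},
\]
because $|\eta|\le|z|$. By convexity the same holds for $h_\tau=H_\tau u$. Since $h_\tau$ is invariant, for $0<v<r$ we get
\[
\partial_vH_{r-v}(h_{\tau+2v}^2)=2H_{r-v}\big((h\,\partial_\tau h-|\nabla h|^2)_{\tau+2v}\big)\ge-\frac{N}{\tau+2v}H_{r-v}(h_{\tau+2v}^2).
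\]
Thus $H_r(h_\tau^2)\le(1+2r/\tau)^{N/2}h_{\tau+2r}^2$. With $2r=a^2t^2/N$ and $\tau'=\tau+2r$ this yields
\[
\big(A_t(h_\tau^2)\big)^{1/2}\le e^{a^2t^2/4\tau}h_{\tau'}.
\]
Finally, $\tau'/\tau\le1+s^2/\tau$, and so
\[
m_j(s,\tau)\,e^{a^2t^2/4\tau}\le\Big(\frac{s}{s'}\Big)^{2j}\Big(\frac{\tau'}{\tau}\Big)^{j+3/2}e^{-s'^2/4\tau}\,m_j(s',\tau')\lesssim\Big(\frac{s}{s'}\Big)^7m_j(s',\tau').
\]
Now use \eqref{sub} and Minkowski's inequality.
\end{proof}

\begin{lem}\label{deriv}
Let $\sigma\ge1/2$, $0<\delta\le1$ and $(\sigma+\delta/2)t\le s\le10^3t$. Then $t^{j-1}|\partial_s^j\PP_su|$ is at most $C_j\delta^{-j}W_0(\cdot,\sigma t)$ for $j\ge1$, and at most $C_j\delta^{-j}W_1(\cdot,\sigma t)$ for $j\ge2$. Moreover, $-t\partial_t^2P_tu\le3W_1(\cdot,t)$.
\end{lem}

\begin{proof}
We have $\PP_su=\int s\,m_0(s,\tau)e^{-\tau\LL}u\,d\tau$ and $0\le e^{-\tau\LL}u\le H_\tau u$. With $\xi=s^2/4\tau$,
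\[
s^{j-1}\partial_s^j\big(s\,m_0(s,\tau)\big)=p_j(\xi)\,m_0(s,\tau).
\]
Here $p_j$ is a polynomial of degree $j$, $p_j(0)=0$ for $j\ge2$, and $p_2(\xi)=4\xi^2-6\xi$. Since $m_0(s,\tau)\le e^{-c\delta\xi}m_0(\sigma t,\tau)$ and $m_1=2\xi m_0$, all the claims follow.
\end{proof}

Suppose now that the aperture is at most $a\le1$, and let $0<\delta\le1$ satisfy $a+\delta\ge1$. We call $V=(V_t)$ \emph{$\delta$-admissible} if it is a real linear combination of the families
\[
t^{j-1}\partial_s^j\PP_su\big|_{s=\ell t},\qquad j\in\{1,2\},\quad a+\delta\le\ell\le10^3,
\]
and the sum of the moduli of the coefficients is at most an absolute constant.

\begin{lem}\label{energy}
Let $V$ be $\delta$-admissible and put $Y=T\,[\Gamma(V)^{1/2}]_T$. Then, for every $\eps>0$,
\[
\iint_EY^2\lesssim\delta^{-24}\|f\|_1,\qquad\iint_E\one_{\{[V]_T\le\eps\}}Y^2\lesssim\eps\,\delta^{-13}\|f\|_1.
\]
\end{lem}

\begin{proof}
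Since $W_1=-t\partial_tW_0$, Proposition \ref{obst} gives
\begin{equation}\label{W1}
\int\!\!\int_0^\infty\one_{\{W_0<2\}}W_1\,\frac{dt}{t}\,dx\le\int\min(W_*,2)\,dx\le6\|f\|_1.
\end{equation}
Next, $t^2\Delta W_0=-t\partial_t^2P_tu$, and for fixed $t$ this function has integral zero. Testing it against $\min(W_0,2)$ and using Lemma \ref{deriv}, we obtain
\begin{equation}\label{gradW}
\int_{\{W_0<2\}}|t\nabla W_0|^2\,dx=\int(2-W_0)_+\,(-t\partial_t^2P_tu)\,dx\le6\int_{\{W_0<2\}}W_1\,dx.
\end{equation}

Put $T'=\delta T/4$ and $\chi=\min\big(1,(2-W_0(\cdot,T'))_+\big)$. Then $\chi=1$ on $E$. Let $Z=[V]_T^2$ and $U=T^2[\LL V]_T$. Since $\LL\PP_s=\partial_s^2\PP_s$, Lemma \ref{deriv} with $\sigma=a+\delta/2$ and Lemma \ref{harnack} with $s=\sigma t$, $s'=T'$ give
\[
Z^{1/2}\lesssim\delta^{-11}W_0(\cdot,T'),\qquad U\lesssim\delta^{-11}W_1(\cdot,T').
\]
Together with \eqref{W1} and \eqref{gradW} this shows that
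\begin{equation}\label{three}
Z^{1/2}\lesssim\delta^{-11}\ \text{ on }\{\chi>0\},\qquad\iint\chi^2U\lesssim\delta^{-11}\|f\|_1,\qquad\iint|T\nabla\chi|^2\lesssim\delta^{-2}\|f\|_1.
\end{equation}

The identity $\frac12\Delta V_t^2=\Gamma(V_t)-V_t\LL V_t$ and the properties of $A_t$ imply
\[
\tfrac12T^2\Delta Z\ge Y^2-Z^{1/2}U,\qquad T|\nabla Z|\le2Z^{1/2}Y.
\]
For fixed $T$ the functions $Y^2$, $\nabla Z$ and $\Delta Z$ are integrable, because $V_t\in\operatorname{Dom}\LL$. This justifies the integrations by parts below. Testing against $\chi^2$ gives
\[
\int\chi^2Y^2\le\int\chi^2Z^{1/2}U+2\int|T\nabla\chi|\,Z^{1/2}\,\chi Y.
\]
Absorbing $\chi Y$ on the left and using \eqref{three}, we get $\iint\chi^2Y^2\lesssim\delta^{-24}\|f\|_1$.

For the second estimate put $\Psi=(Z+\eps^2)^{1/2}$. Then $T|\nabla\Psi|\le Y$ and
\[
T^2\Delta\Psi\ge\frac{Y^2-Z^{1/2}U}{\Psi}-\frac{ZY^2}{\Psi^3}\ge\frac{\eps^2Y^2}{\Psi^3}-U.
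\]
Testing against $\chi^2$ again, and using the Cauchy--Schwarz inequality, we find
\[
\iint\chi^2\,\frac{\eps^2Y^2}{\Psi^3}\le\iint\chi^2U+2\iint|T\nabla\chi|\,\chi Y\lesssim\delta^{-13}\|f\|_1.
\]
Since $\eps^2\Psi^{-3}\ge1/(3\eps)$ where $Z\le\eps^2$, the lemma follows.
\end{proof}

\subsection{Apertures smaller than one}

\begin{proof}[Proof of Theorem \ref{bad}(i)]
Take $\delta=1-a$. The family $V_t=\PP_tb$ is $\delta$-admissible. By Lemma \ref{energy}, the square of the part of $\SSS b$ that involves $\Gamma$ has integral over $E$ at most $C\delta^{-24}\|f\|_1$. For the vertical part, Lemmas \ref{deriv} and \ref{harnack} give
\[
[t\partial_t\PP_tb]_T\lesssim\delta^{-9}W_1(\cdot,\delta T/4).
\]
Integrating in $T$ as in \eqref{blocks}, we see that this part is at most $C\delta^{-9}W_*$. Since $\int_EW_*\le3\|f\|_1$, Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Arbitrary apertures}\label{large}

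In the rest of the paper we are in (E) with $\omega=0$.

\begin{proof}[Proof of Theorem \ref{bad}(iii)]
Differentiation gives
\[
|t\nabla_{y,t}\partial_tP_t(y)|\lesssim d^2c_d\,t\,q_t(y)^{-3/2}\,q_t(y)^{-(d-1)/2}.
\]
Let $y=z+h$ with $|h|=\rho t$. Then $t+|z|\le2(1+\rho)q_t(y)^{1/2}$, and
\[
\big|\,|z|^2+t^2(1+i\rho)^2\big|\ge\Theta(\rho)^{-2}|z|^2.
\]
Indeed, $(1+i\rho)^2$ has nonnegative real part if $\rho\le1$, and the sine of its argument is $2\rho/(1+\rho^2)$. Lemma \ref{sphere} and Minkowski's inequality now yield
\[
y_T(x)\lesssim d^2M(\nu)\,c_d\int\frac{T}{(T+|z|)^3}\,|z|^{1-d}\,u(x-z)\,dz.
\]
As $W_*(x)=c_d\int|z|^{-d-1}u(x-z)\,dz$, we conclude that
\begin{equation}\label{crude}
\iint_Ey_T\lesssim d^2M(\nu)\int_EW_*\,dx\lesssim d^2M(\nu)\|f\|_1.
\end{equation}
It remains to use \eqref{blocks}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(b)]
By homogeneity, the area integral of the unit point mass at the origin is $\varkappa|x|^{-d}$ for some $\varkappa>0$. Testing on the functions $P_\eps(\cdot)$ and using Fatou's lemma, we get $\|S_a\|_{1,\infty}\ge\varkappa|B|$.

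To estimate $\varkappa$ we may assume that $d$ is large in terms of $a$. Let $|x|=1$ and $t_0=(a^2-1)^{1/2}/(a^2+1)$. Restrict the integration to
\[
t_0\le t\le(1+1/d)\,t_0,\qquad(1-1/d)\,at\le\rho=|y-x|\le at.
\]
This shell fills at least half of the ball $|y-x|<at$. On it,
\[
|t\partial_tP_t(y)|=\Big|1-\frac{(d+1)t^2}{q_t(y)}\Big|\,P_t(y)\ge c_ac_d\,q_t(y)^{-(d-1)/2}.
\]
Moreover, $|1+(t_0+iat_0)^2|=\Theta(a)^{-2}$, so $|1+(t+i\rho)^2|\le(1+C_a/d)\,\Theta(a)^{-2}$. Lemma \ref{sphere} gives $\varkappa^2\ge c_a\,d^{-1}c_d^2\,\Theta(a)^{2d}$. Since $c_d|B|\simeq d^{-1/2}$, the bound follows.
\end{proof}

The Gaussian average of aperture $a$ gives the same shell a mass at least $cd^{-1/2}$. So for $a>1$ the norm grows exponentially also in (D), already when $k\equiv0$ and $\omega=0$.

\subsection{The critical aperture: moderate frequencies}

It remains to prove Theorem \ref{bad}(ii). We take $a=1$. By (iii) we may assume that $d$ exceeds a large absolute constant.

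Let $n=300$ and $\delta_j=2^{-j}$, and let $J$ be the largest integer with $\delta_J\ge d^{-1/28}$. Define operators, depending on $t$, by
\[
Q_j=(I-P_{\delta_jt})^n,\qquad\Pi_0=I-Q_0,\qquad\Pi_j=Q_{j-1}-Q_j\quad(1\le j\le J).
\]
Then $I=\Pi_0+\dots+\Pi_J+Q_J$, and therefore
\begin{equation}\label{split}
y_T\le y_T'+y_T'',\qquad y'_T=\sum_{j=0}^J\,[\Pi_j\,t\nabla_{x,t}P_tb]_T,\qquad y''_T=[Q_J\,t\nabla_{x,t}P_tb]_T.
\end{equation}
The first term is handled by the Poincar\'e inequality on spheres.

\begin{pro}\label{low}
We have $\iint_E\min\big((y'_T)^2,1\big)\lesssim\|f\|_1$.
\end{pro}

\begin{proof}
Fix $j$ and put $V^0_t=\Pi_jP_tb$ and $V_t^1=\Pi_j\,t\partial_tP_tb$. The operator $\Pi_j$ is a combination of the $P_{l\delta_jt}$ with $1\le l\le2n$, so both families are $\delta_j$-admissible. Write $Y^i=T[\nabla V^i]_T$ for $i=0,1$.

These families are also small. An $n$th difference is an $n$-fold integral of the $n$th derivative, so Lemma \ref{deriv} with $\sigma=1/2$ and $\delta=1$ gives
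\[
|V_t^i|\lesssim\delta_j^n\,W_i(\cdot,t/2).
\]
For $j=0$ the lemma applies directly. The function $q_s^{-(d-2)/2}$ is superharmonic on $\R^d$, and $q_s(z+h)\gtrsim q_s(z)$ when $|h|\le2s$. Hence the mean of $W_i(\cdot,t/2)$ over a sphere of radius at most $t$ about $x$ is at most $CW_i(x,t/2)$.

On a sphere of radius $r$, the variance of a function is at most $r^2/(d-1)$ times the mean square of its gradient. Therefore
\begin{equation}\label{poinc}
[V^i]_T^2\lesssim\delta_j^{2n}\int_T^{2T}W_i(\cdot,t/2)^2\,\frac{dt}{t}+\frac{(Y^i)^2}{d}.
\end{equation}
Put $\eps_j=\delta_j^n+d^{-1/2}$. On $E$ we have $W_i\le1$, so for $l\ge0$ the inequality $Y^i\le2^l$ implies $[V^i]_T\lesssim\eps_j2^l$. The second estimate of Lemma \ref{energy} now gives
\[
\iint_E\one_{\{Y^i\le2^l\}}(Y^i)^2\lesssim2^l\eps_j\delta_j^{-13}\|f\|_1.
\]
Multiplying by $4^{-l}$ and summing over $l\ge0$, we obtain
\[
\iint_E\min\big((Y^i)^2,1\big)\lesssim\eps_j\delta_j^{-13}\|f\|_1.
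\]
By \eqref{poinc} and \eqref{W1}, the same bound holds with $[V^1]_T$ in place of $Y^i$.

The $j$th term $y_j$ of $y_T'$ is at most $2Y^0+[V^1]_T$. Also,
\[
\min\Big(\Big(\sum_jy_j\Big)^2,1\Big)\le\sum_j2^{j+1}\min(y_j^2,1).
\]
Since $\sum_{j\le J}\eps_j\delta_j^{-14}\lesssim1$ by the choice of $J$, the proposition follows.
\end{proof}

\subsection{The critical aperture: high frequencies}

Put $\delta=\delta_J\simeq d^{-1/28}$ and $\theta=\delta^{1/8}$. Then every quantity of the form $e^{-c/\theta^2}$ is $\lesssim d^{-10}$. Fix a smooth function $0\le\zeta\le1$ supported in $(1/2,4)$ and equal to one on $[1,2]$. For $r>0$ and $0\le\psi\in L^1$ define
\begin{align*}
\phi_r(z)&=\frac{\zeta(|z|/r)}{|B|\,|z|^d},\\
F_r[\psi](x)&=\bigg(\int\!\!\int\phi_r(x-z)\,\phi_r(x-z')\,e^{-|z-z'|^2/\theta^2r^2}\,\psi(z)\psi(z')\,dz\,dz'\bigg)^{1/2}.
\end{align*}
The Gaussian kernel is positive definite, so $F_r$ is subadditive in $\psi$. Observe that
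\begin{equation}\label{phi}
\|\phi_r\|_1\lesssim d,\qquad\|\Delta\phi_r\|_1\lesssim d^2r^{-2},\qquad\phi_r\lesssim d\,P_{r/\sqrt d}.
\end{equation}
For the second bound one uses $\Delta|z|^{-d}=2d|z|^{-d-2}$. Let $b^*=\sup_{s>0}P_s|b|$. By the Hopf maximal ergodic theorem, $|\{b^*>1\}|\lesssim\|b\|_1$; see \cite{S2} or \cite[Section 2]{LLL}.

The next lemma shows that distant parts of $b$ contribute to $y_T''$ almost orthogonally.

\begin{lem}\label{point}
With $\eta(r)=\min(r\,d^{-1/4},\,d^{1/4}/r)$ we have
\[
y''_T\lesssim\sum_{r\in2^{\mathbb Z}}\eta(r/T)\,F_r[|b|]+d^{-3}b^*.
\]
\end{lem}

\begin{proof}
By dilation it suffices to study the kernel $K$ of $Q_J\,t\nabla_{x,t}P_t$ at $t=1$. Write $q=q_1$. Estimating the terms of $Q_J$ separately, or writing $Q_J$ as an $n$-fold integral, we get
\begin{equation}\label{K}
|K|\lesssim(1+dq^{-1/2})\,P_1,\qquad|K|\lesssim d\,\delta^n(1+d/q)^n\,P_1.
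\end{equation}
For $|h|=\rho\le1$ we have $q(z+h)\ge q(z)/3$. In the notation of Lemma \ref{sphere} with $s=1$,
\begin{equation}\label{D}
D(z)^2\ge|z|^4+1,\qquad D(z)\ge|z|^2+1-\rho^2.
\end{equation}
Put $\mathcal K(z)=\big(\int|K(z+h)|^2\,d\nu(h)\big)^{1/2}$, $r_0=d^{1/8}$ and $r_1=d^{1/2}\theta^2$. We split the source $b(x-z)$ according to the size of $|z|$.

\textbf{Case 1:} $|z|\ge r_1$. Here $d/q(z+h)\lesssim\delta^{-1/2}$. The second bound in \eqref{K} and Lemma \ref{sphere} give
\[
\mathcal K(z)\lesssim d\,\delta^{n/2}c_d|z|^{-d-1}\lesssim d^{3/2}\delta^{n/2}P_{1/\sqrt d}(z)\lesssim d^{-3}P_{1/\sqrt d}(z).
\]

\textbf{Case 2:} $|z|\le r_0$. Here $1+|z|^4\ge(1+\frac14d^{-1/2})(d^{-1}+|z|^2)^2$. The first bound in \eqref{K} gives
\[
\mathcal K(z)\lesssim d\,c_d\,q(z)^{-1}(1+|z|^4)^{-(d-1)/4}\lesssim d^{3/2}e^{-c\sqrt d}P_{1/\sqrt d}(z).
\]
By Minkowski's inequality, Cases 1 and 2 together contribute at most $Cd^{-3}b^*$.

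\textbf{Case 3:} $z$ lies in a shell $r\le|z|<2r$ with $r_0/2\le r\le r_1$. We claim that for $z,z'$ in this shell,
\begin{equation}\label{pair}
\int|K(z+h)|\,|K(z'+h)|\,d\nu(h)\lesssim\eta(r)^2\phi_r(z)\phi_r(z')\Big(e^{-|z-z'|^2/\theta^2r^2}+e^{-c/\theta^2}\Big).
\end{equation}
It suffices to consider one sphere $|h|=\rho$. By \eqref{K},
\[
|K(z+h)|\lesssim d\,c_d\,r^{-3}\,q(z+h)^{-(d-1)/2}.
\]
By the first inequality in \eqref{D},
\[
d\,c_d\,r^{-3}D(z)^{-(d-1)/2}\lesssim d^{1/2}r^{-2}e^{-cd/r^4}\phi_r(z)\lesssim\eta(r)\,\phi_r(z).
\]
In view of Lemma \ref{sphere}, this proves \eqref{pair} when $|z-z'|\le\theta r$.

Suppose that $|z-z'|>\theta r$. If $\rho\le1/2$, the second inequality in \eqref{D} provides an additional factor $e^{-cd/r^2}\le e^{-c/\theta^2}$. If $\rho>1/2$, we use
\[
\beta(z)=2\rho\,\frac{z}{|z|^2}+O(r^{-3}),\qquad\Big|\frac{z}{|z|^2}-\frac{z'}{|z'|^2}\Big|=\frac{|z-z'|}{|z||z'|}\ge\frac{\theta}{4r}.
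\]
Since $r^{-2}\le4d^{-1/4}$ is much smaller than $\theta$, we get $|\beta(z)-\beta(z')|\gtrsim\theta/r$. Hence $\gamma\lesssim e^{-cd\theta^2/r^2}\le e^{-c/\theta^2}$, and \eqref{pair} is proved.

By \eqref{pair} and \eqref{phi}, the shell contributes at most $C\eta(r)\big(F_r[|b|]+d^{-3}b^*\big)$. Now rescale to $t\in[T,2T]$ and sum over the dyadic shells.
\end{proof}

The trivial bound $F_r[\psi]\le\phi_r*\psi$ only gives $\|F_r[\psi]\|_1\lesssim d\|\psi\|_1$. The next lemma removes the factor $d$ at the level of weak type.

\begin{lem}\label{single}
For $r>0$ and $0\le\psi\in L^1$ we have $\int\min(F_r[\psi]^2,1)\,dx\lesssim\|\psi\|_1$.
\end{lem}

\begin{proof}
We may take $r=1$, since the statement is dilation invariant. Write $\phi=\phi_1$ and $F=F_1[\psi]$. Choose unit vectors $v_z$ in a real Hilbert space with $\langle v_z,v_{z'}\rangle=e^{-|z-z'|^2/\theta^2}$. Then $F=\|\mathbf F\|$, where
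\[
\mathbf F(x)=\int\phi(x-z)\,v_z\,\psi(z)\,dz.
\]
For $\Psi=(F^2+\eps^2)^{1/2}$ we have $\Delta\Psi\ge\eps^2\Psi^{-3}\|\nabla\mathbf F\|^2-\|\Delta\mathbf F\|$ and $\int\Delta\Psi=0$. Thus, by \eqref{phi},
\begin{equation}\label{cacc}
\int_{\{F\le\eps\}}\|\nabla\mathbf F\|^2\,dx\lesssim\eps\,d^2\,\|\psi\|_1,\qquad\eps>0.
\end{equation}

We now bound $\|\nabla\mathbf F\|$ from below. Write $\nabla\mathbf F=-d\,\mathbf G+\mathbf H$, where
\[
\mathbf G(x)=\int\frac{x-z}{|x-z|^2}\otimes v_z\,\phi(x-z)\,\psi(z)\,dz.
\]
The term $\mathbf H$ comes from differentiating $\zeta$, and $\int\|\mathbf H\|\,dx\lesssim d\|\psi\|_1$. In the double integral for $\|\mathbf G\|^2$, the factor
\[
\frac{\langle x-z,x-z'\rangle}{|x-z|^2|x-z'|^2}
\]
is at least $1/32$ when $|z-z'|\le1/4$, and it is always at least $-4$. Hence
\[
\|\mathbf G\|^2\ge\tfrac1{32}F^2-5e^{-1/(16\theta^2)}(\phi*\psi)^2.
\]
It follows that
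\[
F\le Cd^{-1}\|\nabla\mathbf F\|+\mathcal E,\qquad\|\mathcal E\|_1\lesssim\|\psi\|_1,
\]
for some function $\mathcal E\ge0$. On $\{F\le2\mathcal E\}$ we have $\min(F^2,1)\le2\mathcal E$. On the complement $X$ of this set, $F\lesssim d^{-1}\|\nabla\mathbf F\|$. So \eqref{cacc} gives
\[
\int_{X\cap\{F\le2^l\}}F^2\,dx\lesssim2^l\|\psi\|_1,\qquad l\ge0.
\]
Multiply by $4^{-l}$ and sum over $l$.
\end{proof}

Finally, a stopping time argument shows that each part of $b$ matters at only boundedly many scales.

\begin{lem}\label{stop}
There are a set $E'$ and functions $\psi_r\ge0$, $r\in2^{\mathbb Z}$, such that $|E'|\le\|b\|_1$, $\sum_r\|\psi_r\|_1\le9\|b\|_1$, and
\[
F_r[|b|](x)\le F_r[\psi_r](x)+Cd^{-3}\qquad\text{whenever }x\notin E'\text{ and }b^*(x)\le1.
\]
\end{lem}

\begin{proof}
Let $r(z)$ be the largest $r\in2^{\mathbb Z}$ such that
\[
\int_{B(z,r/100)}|b|>|B|\,(r/8)^d,
\]
and let $r(z)=0$ if there is none. Let $E'$ be the union of the balls $B(z,r(z)/100)$. Their radii are bounded, so Vitali's lemma gives $|E'|\le5^d(8/100)^d\|b\|_1\le\|b\|_1$. Put
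\[
\psi_r=|b|\,\one_{\{r\le r(z)<400r\}}.
\]
Each $z$ belongs to at most nine of these sets.

If $r(z)\ge400r$, then $\phi_r(\cdot-z)$ is supported in $E'$, so such points do not contribute at $x\notin E'$. It remains to consider $\psi'=|b|\,\one_{\{r(z)<r\}}$. Split the integral defining $F_r[\psi']^2$ according to whether $|z-z'|<r/100$, and use $\phi_r\le|B|^{-1}(r/2)^{-d}$. This gives
\[
F_r[\psi']^2\le\big(4^{-d}+e^{-c/\theta^2}\,\phi_r*|b|\big)\,\big(\phi_r*|b|\big).
\]
Where $b^*\le1$, we have $\phi_r*|b|\lesssim d$ by \eqref{phi}, and the right-hand side is $\lesssim d^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}(ii)]
Write $F_r=F_r[\psi_r]$. Let $X$ be the set obtained from $E$ by removing $E'$, $\{b^*>1\}$ and all the sets $\{F_r>1\}$. By Lemmas \ref{single} and \ref{stop},
\[
|E\setminus X|\lesssim\|f\|_1,\qquad\sum_r\int_XF_r^2\,dx\lesssim\|f\|_1.
\]
Put $\Phi_T=\sum_r\eta(r/T)F_r$. Both $\sum_r\eta(r/T)$ and $\int_0^\infty\eta(r/T)\,dT/T$ are bounded by absolute constants. So the Cauchy--Schwarz inequality gives $\iint_X\Phi_T^2\lesssim\|f\|_1$.

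By \eqref{split} and Lemmas \ref{point} and \ref{stop}, on $X$ we have
\[
y_T\le y'_T+C\Phi_T+Cd^{-3}.
\]
Distinguishing whether or not $y_T\le2Cd^{-3}$, we obtain
\[
\min(y_T^2,1)\lesssim\min\big((y'_T)^2,1\big)+\Phi_T^2+d^{-3}y_T.
\]
Integrate over $X\times(0,\infty)$. The first term is controlled by Proposition \ref{low}, and the second was just estimated. The third is controlled by \eqref{crude}, since $M(\nu)\le8$. By \eqref{blocks} we conclude that
\[
|\{x\in X:S_\nu b>1\}|\lesssim\|f\|_1.
\]
This completes the proof of Theorem \ref{bad}, and hence of Theorems \ref{main} and \ref{Dunkl}.
\end{proof}

\end{document}
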